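\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amscd,mathrsfs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\ii}{\mathrm i}
\newcommand{\bg}{\mathbf g}
\newcommand{\euler}{\varepsilon}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Fractional powers and orbifold products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Edidin, Jarvis and Kimura that
the orbifold products on the integral Chow groups and $K$-theory of the
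inertia of a quotient Deligne--Mumford stack are associative. The main
observation is that the obstruction bundle over a pair $(g,h)$ is the
sum, for $0<t<1$, of the spaces of tangent vectors fixed by $g^th^t$,
taken modulo those fixed by both $g$ and $h$. Its existence therefore
needs no Riemann surfaces or parabolic bundles. One telescoping sum then
gives associativity, the unit and the formula for multiple products. The
clause of the theorem on \'etale pullbacks is false as originally stated.
We give a counterexample and prove the correct statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}
Let a linear algebraic group $G$ act with finite stabilizer on a smooth
complex algebraic space $X$, and let $\T$ be the equivariant bundle
corresponding to the tangent bundle of $[X/G]$. Put
$$\I^l=\I^l_G(X)=\{(g_1,\dots,g_l,x)\mid g_1x=\dots=g_lx=x\}
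\subset G^l\times X .$$
The maps $e_j,\mu\colon\I^l\to\I^1$ replace the tuple by $g_j$ and by
$g_1\cdots g_l$, respectively. Edidin, Jarvis and Kimura \cite{EJK:10}
construct a class $\T^{tw}\in K_G(\I^l)$, the \emph{twisted pullback} of
$\T$. They use its Euler class to define the \emph{orbifold product}
$$v_1\star v_2=\mu_*\bigl(e_1^*v_1\cdot e_2^*v_2\cdot\euler(\T^{tw})\bigr)$$
on $A^*_G(\I^1)$ and, when $X$ is a scheme, on $K_G(\I^1)$. Their main
theorem \cite[Theorem 6.10]{EJK:10} says that these products are
associative, that the first respects the grading by age, and that an
$l$-fold product is given by the same formula on $\I^l$. We reprove all
this in Theorem~\ref{thm.main}, with integer coefficients and in the same
generality. The proof includes the non-negativity of $\T^{tw}$, without
which the Euler class is not defined.

Part (i) of their theorem also asserts that pullback along every
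equivariant \'etale map preserves $\star$. This fails already for
$G=\Z/2$ and the map from $G$ to a point (Example~\ref{exam.etale}). We
compute the error term for an arbitrary \'etale map. It vanishes when the
map preserves stabilizers.

\subsection{Fractional powers}
Write a unitary operator as $g=e^{2\pi\ii A}$, where $A$ has spectrum in
$[0,1)$. Set $L(g)=\tr A$ and $g^t=e^{2\pi\ii tA}$. For unitary operators
$g_1,\dots,g_l$ on $V$, with common fixed space $V^\bg$, we show that
\begin{equation}\label{eq.count}
\sum_{j=1}^l L(g_j)-L(g_1\cdots g_l)
=\sum_{0<t\le1}\dim\bigl(V^{g_1^t\cdots g_l^t}/V^\bg\bigr).
\end{equation}
The reason is that the eigenvalues of $g_1^t\cdots g_l^t$ on $V/V^\bg$
all move counterclockwise, and both sides count their completed turns.

Take $V$ to be a fiber of $\T$. On the right of \eqref{eq.count}, the
term $t=1$ is the normal bundle of $\mu$, and the other terms make up
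$\T^{tw}$. So $\T^{tw}$ is a vector bundle. The left side telescopes when
the $g_j$ are multiplied in stages, and this gives associativity.

\subsection{Connection to other literature}
The product originates with Chen and Ruan \cite{ChRu:04}. The use of excess
intersection to prove associativity comes from
\cite{ChRu:04,FaGo:03,JKK:07}, and we keep it. Formulas for the
obstruction class in terms of logarithms of eigenvalues are due to Chen
and Hu \cite{ChHu:06} in the Abelian case and to Jarvis, Kaufmann and
Kimura \cite{JKK:07}. For $l=2$, the rational version of
Proposition~\ref{prop.tw}(ii) appears in \cite{EJK:16}.

The closest earlier argument, and the shortest known to us, is the one
sketched by Hepworth \cite{Hep:10} for cohomology. We take from it the
tautological action on $\T$, and the idea of checking identities between
bundles on the dimension functions that define them. That argument needs
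an inequality for ages, which Hepworth takes from the theory of orbifold
Riemann surfaces. He asks for an elementary proof of the inequality and an
elementary description of the obstruction bundle. Formulas
\eqref{eq.count} and \eqref{eq.explicit} supply both. In \cite{EJK:10} the
inequality is quoted from Falbel and Wentworth
\cite[Theorem 2.2]{FaWe:06}. They deduce it from the stability of the
Mehta--Seshadri parabolic bundle and Grothendieck's splitting theorem, and
for three matrices they also indicate an argument with Lagrangian
subspaces.

Counting eigenvalue crossings along a monotone unitary path is a classical
technique; see for instance \cite[Section 2]{Gri:07}. We know of no
earlier use of it to construct the obstruction bundle.

Besides removing the input from curves, our proof differs from that of
\cite{EJK:10} in two ways. It treats $\I^l$ as a single fixed locus, so it
needs no decomposition by conjugacy classes, no centralizers and no Morita
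equivalence. It also makes one excess intersection computation, in place
of a comparison of two bracketings followed by an induction. Only
definitions are taken from \cite{EJK:10}.

\section{Background}

\noindent\textbf{Conventions:} Spaces have finite type over $\C$, and
points are $\C$-points. The linear algebraic group $G$ acts on the smooth
algebraic space $X$ with \emph{finite stabilizer}, meaning that
$\I^1\to X$ is finite. The symbol $h$ stands for either $A^*_G$ or $K_G$,
with integer coefficients. When $h=K_G$ we work, as in \cite{EJK:10}, with
smooth schemes having the equivariant resolution property, so that finite
pushforwards are defined. This property holds for separated smooth schemes
\cite{Tho:87}, and it passes from $X$ to any $G$-scheme finite over $X$.

\subsection{Euler classes and excess intersection}
A class in $K_G$ is \emph{non-negative} if it is the class of an
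equivariant vector bundle $V$. Its Euler class $\euler(V)$ is the top
Chern class when $h=A^*_G$, and $\lambda_{-1}(V^*)$ when $h=K_G$. The
Euler class depends only on the class of $V$, commutes with pullback, and
takes sums to products.

For an equivariant map $f\colon Y\to Z$ of smooth spaces, put
$N_f=f^*TZ-TY\in K_G(Y)$. Consider a Cartesian square of smooth $G$-spaces
$$\begin{CD}
Y' @>{p}>> Y\\
@V{q}VV @VV{\mu}V\\
Z' @>{e}>> Z
\end{CD}$$
whose maps are finite and factor equivariantly as closed embeddings
followed by smooth maps. The class $p^*N_\mu-N_q$ is non-negative: it is
the cokernel of $p^*TY\oplus q^*TZ'\to p^*\mu^*TZ$, a map whose kernel at
each point is the tangent space of $Y'$. The \emph{excess intersection
formula} states that
\begin{equation}\label{eq.excess}
e^*\mu_*y=q_*\bigl(p^*y\cdot\euler(p^*N_\mu-N_q)\bigr)
\qquad\text{for } y\in h(Y).
\end{equation}
For Chow groups see \cite[Theorems 6.2, 6.3 and Proposition 6.6]{Ful:84},
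extended to group actions and algebraic spaces in \cite{EdGr:98}. For
$K$-theory see \cite[Theorem 3.8]{Koc:98}.

\subsection{Multiple inertia schemes}
Since stabilizers are finite, $\mathfrak g=\Lie(G)$ is a subbundle of
$TX$, and $\T=TX/\mathfrak g$. We also write $\T$ for its pullback to
$\I^l$, where $G$ acts by conjugation on $G^l$. We allow $l=0$, so that
$\I^0=X$.

Let $F_l$ be the free group on $s_1,\dots,s_l$. A point of $\I^l$ is a
pair $(\rho,x)$, where $\rho\colon F_l\to G_x$ is the homomorphism with
$\rho(s_j)=g_j$. Letting $F_l$ act on the fiber $\T_x$ through $\rho$
defines the \emph{tautological action} of $F_l$ on $\T$. It commutes with
the action of $G$.

A homomorphism $\varphi\colon F_k\to F_l$ induces an equivariant map
$\varphi^\sharp\colon\I^l\to\I^k$, $(\rho,x)\mapsto(\rho\varphi,x)$. The
maps $e_j$ and $\mu=\mu_l$ are examples. Each $\varphi^\sharp$ is finite,
since its source and target are finite over $X$. It factors through a
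closed embedding in $G^l\times\I^k$.

The orders of the stabilizers are bounded by some integer $b$. Let
$\Gamma$ be the quotient of $F_l$ by the intersection of its finitely many
normal subgroups of index at most $b$. This is a finite group. The map
$\I^1\to X$ is unramified, because its fibers are finite and reduced, so
its identity section is open. Hence for $w\in\ker(F_l\to\Gamma)$ the
equation $\rho(w)=1$ defines an open subspace of $\I^l$ containing every
point. Thus $\rho$ factors through $\Gamma$, scheme-theoretically on all of
$\I^l$.

The next lemma is well known. We prove it using the familiar description
of cocycles as fixed points of a translation action.

\begin{lemma}\label{lem.smooth}
The space $\I^l$ is smooth, and $T\I^l=\mathfrak g+\T^{F_l}$ in
$K_G(\I^l)$.
\end{lemma}

\begin{proof}
The group $P=\Map(\Gamma,G)$ contains $G$ as the constant maps. Let
$M=P\times_GX$, so that $[cg,x]=[c,gx]$ for $g\in G$. Normalizing
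$c(1)=1$ identifies $M$ with the smooth space $G^{|\Gamma|-1}\times X$.
Let $\Gamma$ act on $M$ by $(\gamma c)(\delta)=c(\delta\gamma)$. This
commutes with the left action of $G$. A normalized pair $[c,x]$, with
values in any scheme, is fixed exactly when
$c(\delta\gamma)=c(\delta)c(\gamma)$ and $c(\gamma)x=x$ for all
$\gamma,\delta$. So $\I^l=M^\Gamma$. By averaging, a finite group acts
linearly in suitable formal coordinates at a fixed point. Hence $M^\Gamma$
is smooth, with tangent bundle $(TM)^\Gamma$.

The map $M\to X$, $[c,x]\mapsto c(1)x$, is $G$-equivariant and is a torsor
under $\{c\in P\mid c(1)=1\}$. Over $\I^l$ it therefore gives an exact
sequence
$$0\to\Map(\Gamma,\mathfrak g)\to TM\to\T\to0 .$$
The group $\Gamma$ acts on the first term by translation. It acts on the
last tautologically, because $\gamma[\rho,y]=[\rho,\rho(\gamma)y]$ for a
homomorphism $\rho$ and any $y\in X$. Now take $\Gamma$-invariants.
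\end{proof}

\section{Logarithmic traces and fixed vectors}

\noindent\textbf{Background hypotheses.} In this section $V$ is a
finite-dimensional Hermitian space, with inner product linear in the first
variable.

\begin{defi}
Write a unitary operator $g$ on $V$ as $e^{2\pi\ii A}$, with $A$ Hermitian
and with spectrum in $[0,1)$. The \emph{logarithmic trace}, or \emph{age},
of $g$ is $L(g)=L_V(g)=\tr A$. Its \emph{fractional powers} are
$g^t=e^{2\pi\ii tA}$.
\end{defi}

Both are determined by the eigenvalues and eigenspaces of $g$. So they
make sense in any representation of a finite group, independently of the
choice of invariant inner product.

\begin{prop}\label{prop.count}
Let $g_1,\dots,g_l$ be unitary operators on $V$, with common fixed space
$V^\bg$, and put $u(t)=g_1^t\cdots g_l^t$. Then
$$\sum_{j=1}^lL(g_j)-L(g_1\cdots g_l)
=\sum_{0<t\le1}\dim\bigl(V^{u(t)}/V^\bg\bigr).$$
In particular, only finitely many terms on the right are non-zero.
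\end{prop}

\begin{proof}
Replacing $V$ by $(V^\bg)^\perp$ changes neither side, so assume
$V^\bg=0$. Write $g_j=e^{2\pi\ii A_j}$ as above. The product rule gives
$u'=2\pi\ii Hu$, where
$$H(t)=\sum_jw_jA_jw_j^{-1},\qquad w_j=g_1^t\cdots g_{j-1}^t .$$
Each summand is positive semidefinite, so $\langle Hv,v\rangle=0$ forces
$A_jw_j^{-1}v=0$ for all $j$. Then $A_1v=0$, hence $w_2^{-1}v=v$ and
$A_2v=0$, and so on. Thus $v\in V^\bg=0$, and $H(t)$ is positive definite.

The eigenvalues of a continuous path of matrices can be labelled
continuously \cite[Chapter II, Theorem 5.2]{Kat:76}. Write those of
$u(t)$, with multiplicity, as $\lambda_k(t)=e^{2\pi\ii\theta_k(t)}$, where
$\theta_k$ is continuous and $\theta_k(0)=0$.

We claim that each $\theta_k$ is strictly increasing. Fix $t$ and a
sequence $s\to t$ with $s\ne t$. Choose unit vectors $v_s$ with
$u(s)v_s=\lambda_k(s)v_s$. Along a subsequence they converge to a unit
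vector $v$ with $u(t)v=\lambda_k(t)v$. Since $u(t)$ is unitary,
$$(\lambda_k(s)-\lambda_k(t))\,\langle v_s,v\rangle
=\langle(u(s)-u(t))v_s,v\rangle .$$
Dividing by $s-t$ shows that, along this subsequence,
$$\frac{\theta_k(s)-\theta_k(t)}{s-t}\longrightarrow
\langle H(t)v,v\rangle>0 .$$
So for every $t$ these difference quotients are positive for all $s$ near
$t$, which proves the claim.

It follows that $\lambda_k(t)=1$ for exactly $\lfloor\theta_k(1)\rfloor$
values of $t\in(0,1]$. The right side of the formula is therefore
$\sum_k\lfloor\theta_k(1)\rfloor$. On the other hand,
$\det u(t)=e^{2\pi\ii t\sum L(g_j)}$, so
$\sum_k\theta_k(t)=t\sum_jL(g_j)$ by continuity. Finally, $L(u(1))$ is the
sum of the fractional parts of the $\theta_k(1)$. So the left side is also
$\sum_k\lfloor\theta_k(1)\rfloor$.
\end{proof}

\begin{example}
Let $g,h\in SU(2)$ be the standard generators of the quaternion group.
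Each of $g$, $h$, $gh$ has age $\frac14+\frac34=1$, so there should be one
crossing. Indeed
$g^t=e^{\pi\ii t}(\cos\frac{\pi t}2-g\sin\frac{\pi t}2)$, so
$e^{-2\pi\ii t}g^th^t$ lies in $SU(2)$ and has trace
$2\cos^2\frac{\pi t}2$. Thus $g^th^t$ fixes a non-zero vector exactly when
$\cos2\pi t=\cos^2\frac{\pi t}2$. In $(0,1]$ this happens once, at
$\cos\pi t=-\frac34$, and the fixed space is a line.
\end{example}

\section{The twisted pullback of the tangent bundle}

\noindent\textbf{Background hypotheses.} From now on, representations of
$F_l$ are finite-dimensional and have finite image. An \emph{additive
function} on them is an integer-valued function of the isomorphism class
which takes direct sums to sums.

\subsection{Classes defined by additive functions}
The tautological action factors through a finite group. So on $\I^l$ there
is a finite isotypic decomposition
\begin{equation}\label{eq.isotypic}
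\T=\bigoplus_EE\otimes\T_E,\qquad\T_E=\Hom_{F_l}(E,\T),
\end{equation}
where $E$ runs over the irreducible representations of $F_l$, and each
$\T_E$ is a $G$-equivariant vector bundle.

\begin{defi}
For an additive function $\phi$, set
$\langle\phi\rangle=\sum_E\phi(E)\,\T_E\in K_G(\I^l)$.
\end{defi}

The class $\langle\phi\rangle$ is linear in $\phi$, and its rank at
$(\rho,x)$ is $\phi(\T_x)$.

\begin{lemma}\label{lem.pullback}
Let $\varphi\colon F_k\to F_l$ be a homomorphism, and let $\phi$ be an
additive function on representations of $F_k$. Then
$(\varphi^\sharp)^*\langle\phi\rangle=\langle\phi\circ\varphi^*\rangle$,
where $\varphi^*$ denotes restriction of representations.
\end{lemma}

\begin{proof}
For an irreducible representation $E'$ of $F_k$, \eqref{eq.isotypic} gives
$$(\varphi^\sharp)^*\T_{E'}=\Hom_{F_k}(E',\varphi^*\T)
=\bigoplus_E\Hom_{F_k}(E',\varphi^*E)\otimes\T_E .$$
Multiply by $\phi(E')$ and sum over $E'$.
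\end{proof}

\subsection{The twisted pullback}
For a representation $V$ of $F_l$, put
$$d_l(V)=\sum_{j=1}^lL_V(s_j)-L_V(s_1\cdots s_l),\qquad
n_l(V)=\dim\bigl(V^{s_1\cdots s_l}/V^{F_l}\bigr).$$
Both are additive functions, $d_l$ being integer-valued by
Proposition~\ref{prop.count}.

\begin{defi}
The \emph{twisted pullback} of $\T$ to $\I^l$ is
$\T^{tw}_l=\langle d_l-n_l\rangle$.
\end{defi}

\begin{remark}
This is the integral class $\T^{tw}$ of
\cite[Remark 4.8 and Definitions 5.3, 6.1, 6.2]{EJK:10}. That class is
specified by its restrictions to the loci $\{\bg\}\times X^\bg$,
equivariantly for the centralizer of $\bg$. There it is the combination of
the bundles $\T_E$ with coefficients
$$\sum_jL_E(g_j)+L_E(g^{-1})-\dim E+\dim E^\bg,\qquad g=g_1\cdots g_l .$$
Since $L_E(g)+L_E(g^{-1})=\dim E-\dim E^g$, this coefficient equals
$d_l(E)-n_l(E)$.
\end{remark}

\begin{prop}\label{prop.tw}
The following hold in $K_G(\I^l)$ for every $l\ge0$.

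(i) The class $\T^{tw}_l$ is non-negative. It is the class of the vector
bundle
\begin{equation}\label{eq.explicit}
\bigoplus_{0<t<1}\T^{s_1^t\cdots s_l^t}/\T^{F_l}.
\end{equation}

(ii) $\T^{tw}_l+N_{\mu_l}=\langle d_l\rangle$.
\end{prop}

\begin{proof}
The operator $u(t)=s_1^t\cdots s_l^t$ acts on \eqref{eq.isotypic} through
the factors $E$, so
$$\T^{u(t)}/\T^{F_l}=\bigoplus_E\bigl(E^{u(t)}/E^{F_l}\bigr)\otimes\T_E .$$
By Proposition~\ref{prop.count}, the sum of these bundles over $0<t\le1$
has class $\langle d_l\rangle$. The term $t=1$ has class
$\langle n_l\rangle$, which gives (i). By Lemma~\ref{lem.smooth} this term
also has class $\mu_l^*T\I^1-T\I^l=N_{\mu_l}$, which gives (ii).
\end{proof}

\section{The orbifold product}

\begin{defi}
For $l\ge0$ and $v_1,\dots,v_l\in h(\I^1)$, set
$$m_l(v_1,\dots,v_l)
=\mu_{l*}\bigl(e_1^*v_1\cdots e_l^*v_l\cdot\euler(\T^{tw}_l)\bigr).$$
The \emph{orbifold product} is $v_1\star v_2=m_2(v_1,v_2)$. Since
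$\T^{tw}_0$ and $\T^{tw}_1$ vanish, $m_0$ is the class $\mathbf 1$ of the
identity section, and $m_1$ is the identity map.
\end{defi}

\begin{defi}
The function $(g,x)\mapsto L_{\T_x}(g)$ on $\I^1$ is $G$-invariant and
locally constant. The \emph{rational grading} gives degree $k+a$ to a
class in $A^k_G(\I^1)$ supported where this function equals $a$.
\end{defi}

Let $f\colon X\to Y$ be an equivariant \'etale map, where $Y$ also
satisfies our conventions. We write $f$ also for the induced map
$\I^1_G(X)\to\I^1_G(Y)$. Form its fiber product with $\mu_2$:
$$W=\{(g_1,g_2,x)\mid g_1,g_2\in G_{f(x)},\ g_1g_2\in G_x\}.$$
The projections are $\nu\colon W\to\I^1_G(X)$ and
$\tilde f\colon W\to\I^2_G(Y)$. The subspace $\I^2_G(X)\subset W$ is
defined by $g_1x=x$. It is open because the diagonal of $f$ is open, and
it is closed because it and $W$ are finite over $X$. Let $W'$ be its
complement.

\begin{thm}\label{thm.main}
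The orbifold products on $A^*_G(\I^1)$ and $K_G(\I^1)$ are associative,
with unit $\mathbf 1$, and the first preserves the rational grading.
Moreover:

(i) For every equivariant \'etale map $f\colon X\to Y$ and all
$v_1,v_2\in h(\I^1_G(Y))$,
$$f^*(v_1\star v_2)=f^*v_1\star f^*v_2+
(\nu|_{W'})_*(\tilde f|_{W'})^*
\bigl(e_1^*v_1\cdot e_2^*v_2\cdot\euler(\T^{tw}_2)\bigr).$$
In particular, $f^*$ is a ring homomorphism if $G_x=G_{f(x)}$ for all
$x\in X$.

(ii) For all $l\ge2$,
$$v_1\star\dots\star v_l
=\mu_{l*}\bigl(e_1^*v_1\cdots e_l^*v_l\cdot\euler(\T^{tw}_l)\bigr).$$
\end{thm}

\begin{proof}
Let $1\le j\le k$, $l\ge0$ and $n=k+l-1$. We show that
\begin{equation}\label{eq.insert}
m_k\bigl(v_1,\dots,v_{j-1},m_l(v_j,\dots,v_{j+l-1}),v_{j+l},\dots,v_n\bigr)
=m_n(v_1,\dots,v_n).
\end{equation}
With $k=2$, the case $l=0$ says that $\mathbf 1$ is a unit. The case $l=2$
says that both bracketings of a triple product equal $m_3$. The remaining
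cases give (ii).

Let $p\colon\I^n\to\I^l$ keep only the block $g_j,\dots,g_{j+l-1}$, and
let $q\colon\I^n\to\I^k$ replace that block by its product. Then
$\mu_n=\mu_kq$, and the square
$$\begin{CD}
\I^n @>{p}>> \I^l\\
@V{q}VV @VV{\mu_l}V\\
\I^k @>{e_j}>> \I^1
\end{CD}$$
is Cartesian: an $n$-tuple is a $k$-tuple together with a factorization of
its $j$-th entry into $l$ factors.

Restrict a representation of $F_n$ to $F_l$ and to $F_k$ along the
homomorphisms that define $p$ and $q$. The age of $s_j\cdots s_{j+l-1}$ is
subtracted in $d_l$ and added in $d_k$, so $d_n=d_l+d_k$. By
Lemma~\ref{lem.pullback} and Proposition~\ref{prop.tw}(ii),
$$\T^{tw}_n+N_{\mu_n}
=p^*(\T^{tw}_l+N_{\mu_l})+q^*(\T^{tw}_k+N_{\mu_k}).$$
Subtracting $N_{\mu_n}=N_q+q^*N_{\mu_k}$ leaves
\begin{equation}\label{eq.sum}
\T^{tw}_n=p^*\T^{tw}_l+q^*\T^{tw}_k+(p^*N_{\mu_l}-N_q),
\end{equation}
a sum of three non-negative classes.

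Let $y\in h(\I^l)$ be the product of the pullbacks of
$v_j,\dots,v_{j+l-1}$ along their evaluation maps. Let $z\in h(\I^k)$ be
the corresponding product for the other $v_i$. By \eqref{eq.excess}, the
projection formula and \eqref{eq.sum}, the left side of \eqref{eq.insert}
is
$$\mu_{k*}\Bigl(z\cdot\euler(\T^{tw}_k)\cdot
e_j^*\mu_{l*}\bigl(y\cdot\euler(\T^{tw}_l)\bigr)\Bigr)
=\mu_{k*}q_*\bigl(q^*z\cdot p^*y\cdot\euler(\T^{tw}_n)\bigr).$$
Since $q^*z\cdot p^*y=e_1^*v_1\cdots e_n^*v_n$, this proves
\eqref{eq.insert}.

For the grading, split $\I^2$ into the invariant open and closed pieces on
which all the $\T_E$ have constant rank. On such a piece, multiplying by
$\euler(\T^{tw}_2)$ and applying $\mu_{2*}$ raises codimension by the rank
of $\T^{tw}_2+N_{\mu_2}$. By Proposition~\ref{prop.tw}(ii) this rank is
$L(g_1)+L(g_2)-L(g_1g_2)$, computed on $\T_x$. So rational degrees add.

It remains to prove (i). The space $\I^1_G(X)$ is open in
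$X\times_Y\I^1_G(Y)$, again because the diagonal of $f$ is open. It is
therefore \'etale over $\I^1_G(Y)$, and flat base change gives
$$f^*(v_1\star v_2)=\nu_*\tilde f^*
\bigl(e_1^*v_1\cdot e_2^*v_2\cdot\euler(\T^{tw}_2)\bigr).$$
The differential of $f$ identifies the bundle $\T$ of $X$ equivariantly
with the pullback of that of $Y$. Over $\I^2_G(X)$ it therefore identifies
the bundles $\T_E$, and hence the twisted pullbacks. So the part
$\I^2_G(X)$ of $W$ contributes $f^*v_1\star f^*v_2$, and $W'$ contributes
the other term. If $f$ preserves stabilizers, then $W'$ is empty. In all
cases $f^*\mathbf 1=\mathbf 1$.
\end{proof}

\begin{example}\label{exam.etale}
The last term in (i) cannot be omitted. Let $G=\{\pm1\}$, let $Y$ be a
point, and let $X=G$ with the translation action. The map $f\colon X\to Y$
is equivariant and \'etale, and $\T=0$. We have $\I^1_G(Y)=G$. Let $v$ be
the class which is $1$ on the component $\{-1\}$ and $0$ on the other.
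Then $v\star v=\mathbf 1$. The action on $X$ is free, so
$\I^1_G(X)=\{1\}\times X$ and $f^*v=0$. Hence in $h(\I^1_G(X))=\Z$,
$$f^*(v\star v)=1,\qquad f^*v\star f^*v=0 .$$
Thus \cite[Theorem 6.10(i)]{EJK:10} needs an additional hypothesis, such
as the preservation of stabilizers, both for Chow groups and for
$K$-theory.
\end{example}

\begin{thebibliography}{EJK16}

\bibitem[CH06]{ChHu:06}
B.~Chen and S.~Hu, \emph{A deRham model for Chen--Ruan cohomology ring of
abelian orbifolds}, Math. Ann. \textbf{336} (2006), 51--71.

\bibitem[CR04]{ChRu:04}
W.~Chen and Y.~Ruan, \emph{A new cohomology theory of orbifold}, Comm.
Math. Phys. \textbf{248} (2004), 1--31.

\bibitem[EG98]{EdGr:98}
D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent.
Math. \textbf{131} (1998), 595--634.

\bibitem[EJK10]{EJK:10}
D.~Edidin, T.~J.~Jarvis and T.~Kimura, \emph{Logarithmic trace and
orbifold products}, Duke Math. J. \textbf{153} (2010), 427--473.
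Statements are cited from arXiv:0904.4648.

\bibitem[EJK16]{EJK:16}
D.~Edidin, T.~J.~Jarvis and T.~Kimura, \emph{A plethora of inertial
products}, Ann. K-Theory \textbf{1} (2016), 85--108.

\bibitem[FW06]{FaWe:06}
E.~Falbel and R.~A.~Wentworth, \emph{Eigenvalues of products of unitary
matrices and Lagrangian involutions}, Topology \textbf{45} (2006), 65--99.

\bibitem[FG03]{FaGo:03}
B.~Fantechi and L.~G\"ottsche, \emph{Orbifold cohomology for global
quotients}, Duke Math. J. \textbf{117} (2003), 197--227.

\bibitem[Ful84]{Ful:84}
W.~Fulton, \emph{Intersection theory}, Springer, Berlin, 1984.

\bibitem[Gri07]{Gri:07}
D.~Grieser, \emph{Monotone unitary families}, arXiv:0711.2869.

\bibitem[Hep10]{Hep:10}
R.~Hepworth, \emph{The age grading and the Chen--Ruan cup product}, Bull.
Lond. Math. Soc. \textbf{42} (2010), 868--878; arXiv:0706.4326.

\bibitem[JKK07]{JKK:07}
T.~J.~Jarvis, R.~Kaufmann and T.~Kimura, \emph{Stringy $K$-theory and the
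Chern character}, Invent. Math. \textbf{168} (2007), 23--81.

\bibitem[Kat76]{Kat:76}
T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed.,
Springer, Berlin, 1976.

\bibitem[K\"oc98]{Koc:98}
B.~K\"ock, \emph{The Grothendieck--Riemann--Roch theorem for group scheme
actions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{31} (1998), 415--458.

\bibitem[Tho87]{Tho:87}
R.~W.~Thomason, \emph{Equivariant resolution, linearization, and Hilbert's
fourteenth problem over arbitrary base schemes}, Adv. Math. \textbf{65}
(1987), 16--34.

\end{thebibliography}
\end{document}
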